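# TOWERS AND AUTOMORPHISMS OF $\mathcal B(\ell_2(\kappa))/\mathcal J_\kappa$

Claude

*Autonomous unpublished manuscript*

ABSTRACT: Let $\kappa$ be a regular uncountable cardinal and $\mathcal J_\kappa$ the ideal of operators on $\ell_2(\kappa)$ of rank less than $\kappa$. It is consistent that every automorphism of $\mathcal B(\ell_2(\kappa))/\mathcal J_\kappa$ is inner. Together with a theorem of Farah, McKenney and Schimmerling, this shows that the existence of an outer automorphism is independent of ZFC.

## §1. Introduction

Phillips and Weaver [12] showed that CH gives the Calkin algebra an outer automorphism. Farah showed that under OCA it has none [4], and that under PFA the same is true of the quotient by the compact operators in every dimension [5].

For a regular uncountable $\kappa$, the simple quotient of $\mathcal B(\ell_2(\kappa))$ is obtained from a much larger ideal. It is $\mathcal C_\kappa=\mathcal B(\ell_2(\kappa))/\mathcal J_\kappa$, where $\mathcal J_\kappa$ consists of the operators whose range has dimension less than $\kappa$. Farah, McKenney and Schimmerling [6] proved that $\mathcal C_\kappa$ has outer automorphisms whenever $2^\kappa=\kappa^+$. In particular, PFA gives $\mathcal C_{\omega_1}$ outer automorphisms. It appears to have remained open, for every such $\kappa$, whether ZFC alone provides one. The nearest rigidity results concern $\mathcal P(\kappa)/[\kappa]^{<\kappa}$. Its automorphisms are trivial if MA holds and $\kappa<2^\omega$ [9, 10], and they can be forced to be densely trivial if $\kappa$ is inaccessible [9].

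It is shown here that, starting from GCH and any regular uncountable $\kappa$, all automorphisms of $\mathcal C_\kappa$ can be made inner without changing cofinalities or adding bounded subsets of $\kappa$. The value of $2^\kappa$ can be $\kappa^{++}$, the least allowed by [6], or arbitrarily large. The conclusion is also consistent at a supercompact $\kappa$.

The method comes from the work of Shelah and Spasojević on $\mathfrak t_\kappa$ [14]. They attach to points $\zeta<\kappa$ filters $D_\zeta$ on bounded sets, and they adjoin $\zeta$ to a set as soon as the set includes a member of $D_\zeta$. With this closure operation they build a binary tree of towers, and they then destroy towers in an iteration with supports of size less than $\kappa$. Here vectors take the place of the points $\zeta$. When their forcing destroys a tower, it destroys the image of that tower under an automorphism only if a closure operation carries the one into the other. Unless the automorphism fixes the diagonal up to unitary equivalence, some branch of a binary tree of towers escapes every such operation. Short limit stages, which [14] handles by keeping the sets closed, are handled here by Cohen subsets of $\kappa$.

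Several other ideas are borrowed. Guessing an automorphism by $\diamondsuit$ and adding a set which can have no image is the plan of Shelah's proof for $\mathcal P(\omega)/\mathrm{fin}$ [13]; see Dow [2] for a large continuum. Reduction to a corner and coherent families of unitaries are used in [4]. Cohen reals are used to trivialize coherent families in [3]. Lemma 16 is a form of the weak Freese–Nation property [7].

## §2. Conventions and elementary facts

Throughout, $\kappa$ is uncountable and $\kappa^{<\kappa}=\kappa$. "Almost all" means all but fewer than $\kappa$, and $A\subseteq^*B$ means $|A\setminus B|<\kappa$. A *tower* is any $\subseteq^*$-decreasing sequence $\bar A=\langle A_\eta:\eta<\kappa^+\rangle$ in $[\kappa]^\kappa$, with or without a lower bound.

Let $e_x$ $(x<\kappa)$ be the standard basis of the complex space $\ell_2(\kappa)$, and let $P_A$ be the projection onto $\ell_2(A)$. Operators are bounded and are identified with their matrices. The class of $T$ in $\mathcal C_\kappa$ is $[T]$, and $S=^*T$ means $[S]=[T]$. Automorphisms are $*$-automorphisms. A vector is *beyond* $\gamma$ if its support is disjoint from $\gamma$.

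Every vector has countable support and $\kappa$ is regular. This gives two facts which are used without mention.

* For every $T$, the projection $P_\gamma$ commutes with $T$ for a closed unbounded set of $\gamma<\kappa$.
* $T\in\mathcal J_\kappa$ iff $T=P_\gamma TP_\gamma$ for some $\gamma<\kappa$, iff $T$ annihilates all vectors beyond some $\gamma<\kappa$.

Thus $T\notin\mathcal J_\kappa$ iff for every $\gamma<\kappa$ it has a nonzero entry with both indices above $\gamma$. The first lemma is the analogue for $\mathcal C_\kappa$ of a theorem of Johnson and Parrott [8].

**Lemma 1.** If $[T]$ commutes with every $[P_A]$, then $[T]$ is the class of a diagonal operator.

*Proof:* Otherwise there are $\kappa$ pairwise disjoint pairs $x_i\ne z_i$ with $\langle Te_{x_i},e_{z_i}\rangle\neq0$. For $A=\{x_i:i<\kappa\}$ this gives $P_{\kappa\setminus A}TP_A\notin\mathcal J_\kappa$, a contradiction. $\square$

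Let $\mathbb S$ be the set of unit vectors. It has size $\kappa$ and is unchanged by $\kappa$-closed forcing. A set $Y\subseteq\mathbb S$ is *unbounded* if it has a member beyond each $\gamma<\kappa$. Write $Y\sqsubseteq Y'$ if, for some $\gamma<\kappa$, all members of $Y$ beyond $\gamma$ lie in $Y'$.

A *lifting* of an automorphism $\Phi$ is any function $\varphi$ on operators with $[\varphi(T)]=\Phi([T])$. Given $\varphi$, put
$$F(A)=\{y\in\mathbb S:\varphi(P_A)y=y\}.$$

**Observation 2.**

(a) If $A\subseteq^*B$, then $F(A)\sqsubseteq F(B)$.

(b) $F(A)\cap F(B)\sqsubseteq F(A\cap B)$.

(c) If $|A|=\kappa$, then $F(A)$ is unbounded.

*Proof:* Part (a) follows from $\varphi(P_B)\varphi(P_A)=^*\varphi(P_A)$, and (b) from $\varphi(P_A)\varphi(P_B)=^*\varphi(P_{A\cap B})$. For (c), note that $\varphi(P_A)$ restricts to a nonzero projection of $\ell_2(\kappa\setminus\gamma)$ for unboundedly many $\gamma$. $\square$

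## §3. Combinatorics

This section isolates two conditions which together make an automorphism inner. The first, tameness, reduces the problem to automorphisms which fix the diagonal. Such an automorphism multiplies matrix entries by phases, and the second condition says that $\kappa$ many functions account for all these phases. The operation which links tameness with towers is defined first. It is modelled on the operation $cl^1$ of [14].

**Definition 3.** A *parameter* is a sequence $\bar D=\langle D_y:y\in\mathbb S\rangle$ with $D_y\subseteq[\kappa]^{<\kappa}$. It is identified with a subset of $\mathbb S\times[\kappa]^{<\kappa}$. For $A\subseteq\kappa$ let
$$cl_{\bar D}(A)=\{y\in\mathbb S:\exists t\in D_y\ (t\subseteq A)\}.$$
Given a lifting $\varphi$, the parameter $\bar D$ *carries* a tower $\bar A$ if

(1) $cl_{\bar D}(A_\eta\setminus\gamma)$ is unbounded for all $\eta<\kappa^+$ and $\gamma<\kappa$,

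(2) for every $\nu<\kappa^+$ there are $\eta<\kappa^+$ and $\gamma<\kappa$ with $cl_{\bar D}(A_\eta\setminus\gamma)\sqsubseteq F(A_\nu)$.

**Definition 4.** A *block sequence* is a sequence $\langle s_i:i<\kappa\rangle$ of pairwise disjoint bounded sets with $s_i\subseteq\kappa\setminus i$. Write $s_W=\bigcup_{i\in W}s_i$. An automorphism is *tame* if there are a block sequence and disjointly supported $y_i\in\mathbb S$ such that, for every $W\subseteq\kappa$, $y_i\in F(s_W)$ for almost all $i\in W$.

Almost all of the $y_i$ are beyond any given $\gamma$, so tameness does not depend on the lifting. The next lemma supplies the binary choice made at the successor levels of a tower.

**Lemma 5.** Suppose $\Phi$ is not tame and $cl_{\bar D}(A\setminus\gamma)$ is unbounded for all $\gamma<\kappa$. Then there are $R\subseteq A$, a block sequence of sets $s_i\subseteq R$, and disjointly supported $y_i\in\mathbb S$ with $s_i\in D_{y_i}$, such that the following holds. Whenever $A^0\cap A^1\subseteq R$ and $A^0\cap A^1$ includes $s_i$ for $\kappa$ many $i$, there is $k<2$ such that
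$$|\{i:s_i\subseteq A^k\text{ and }y_i\notin F(A^k)\}|=\kappa .$$

*Proof:* Recursively choose a block sequence in $A$ and disjointly supported $y_i$ with $s_i\in D_{y_i}$. They do not witness tameness, so for some $W$ there are $\kappa$ many $i\in W$ with $y_i\notin F(s_W)$. Put $R=s_W$, keep only these $i$, and renumber. If $A^0\cap A^1\subseteq R$, then by Observation 2 almost all $y_i$ lie outside $F(A^0)\cap F(A^1)$. The conclusion follows. $\square$

Tame automorphisms are dealt with by the following reduction.

**Lemma 6.** If $\Phi$ is tame, then there is a unitary $w\in\mathcal C_\kappa$ such that $\mathrm{Ad}\,w\circ\Phi$ fixes the class of every diagonal operator.

*Proof:* Let $s_i,y_i$ witness tameness and let $L$ be the isometry $e_i\mapsto y_i$. Put
$$r=\Phi^{-1}([L]),\qquad q=rr^*,\qquad a_W=\Phi^{-1}([P_W]),\qquad b_W=[P_{s_W}].$$
Tameness gives $\varphi(P_{s_W})LP_W=^*LP_W$, that is, $b_Wra_W=ra_W$. Multiplying the same equation for $\kappa\setminus W$ by $b_W$ gives $b_Wra_{\kappa\setminus W}=0$. Hence $b_Wr=ra_W$. So $b_W$ commutes with $q$, and
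$$qb_W=ra_Wr^*=\Phi^{-1}([LP_WL^*]).\tag{$*$}$$

Let $q=[Q]$. Take a closed unbounded set $C$ of ordinals $\gamma$ such that $P_\gamma$ commutes with $Q$ and $s_i\subseteq\gamma$ for all $i<\gamma$. Then $P_{s_i}QP_{s_j}=0$ for distinct $i,j\in C$. So the nonzero projection $qb_C=b_Cqb_C$ is the class of $\bigoplus_{i\in C}P_{s_i}QP_{s_i}$. It follows that $P_{s_i}QP_{s_i}$ is a nonzero projection for all $i$ in some $W_1\in[C]^\kappa$. For $i\in W_1$ pick a unit vector $x_i$ in its range. For $W\subseteq W_1$ let $X_W$ be the projection onto the closed span of $\{x_i:i\in W\}$.

The projection $e=[X_{W_1}]$ lies below $q$ and commutes with every $b_W$. Thus $r^*er$ is a projection commuting with every $a_W$. By Lemma 1 it equals some $a_{W_0}$, and then $e=qb_{W_0}$. Since $0\neq e=eb_{W_1}$, it may be assumed that $W_0\in[W_1]^\kappa$. For $W\subseteq W_0$ one has $[X_W]=eb_W=qb_W$, so $\Phi([X_W])=[LP_WL^*]$ by $(*)$.

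Enumerate $W_0$ as $\langle i_k:k<\kappa\rangle$. Let $u$ and $v$ be the classes of the isometries $e_k\mapsto x_{i_k}$ and $e_k\mapsto y_{i_k}$. Then $\Phi(u[P_A]u^*)=v[P_A]v^*$ for all $A$. The case $A=\kappa$ shows that $w=v^*\Phi(u)$ is unitary. Also $w\Phi([P_A])w^*=[P_A]$ for all $A$, and the $P_A$ span a norm dense subspace of the diagonal operators. $\square$

For the rest of the section, $\Psi$ is an automorphism fixing the classes of all diagonal operators. A *matching* is a one-to-one partial function from $\kappa$ to $\kappa$. For a matching $f$, let $U_fe_x=e_{f(x)}$ if $x\in\mathrm{dom}(f)$, and $U_fe_x=0$ otherwise.

Since $U_fP_A=P_{f[A]}U_f$, the element $[U_f]^*\Psi([U_f])$ commutes with every $[P_A]$. Moreover, $\Psi([U_f])$ has the same initial and final projections as $[U_f]$. So Lemma 1 gives a function $\rho_f$ from $\mathrm{dom}(f)$ to the unit circle $S^1$ such that
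$$\Psi([U_f])=[U_f\,\mathrm{diag}(\rho_f)].$$
Applying $\Psi$ to $U_fP_A=U_gP_A$, where $f$ and $g$ agree on $A$, and to $U_gU_f=U_{g\circ f}$, gives the following.

**Observation 7.** Let $f$ and $g$ be matchings.

(a) $\rho_f(x)=\rho_g(x)$ for almost all $x$ with $f(x)=g(x)$.

(b) $\rho_{g\circ f}(x)=\rho_g(f(x))\rho_f(x)$ for almost all $x\in\mathrm{dom}(g\circ f)$.

Say that $m:\kappa\times\kappa\to S^1$ *fits* $f$ if $\rho_f(x)=m(x,f(x))$ for almost all $x\in\mathrm{dom}(f)$. The criterion for being inner can now be stated.

**Theorem 8.** Suppose $\mathcal M$ is a family of at most $\kappa$ functions and every matching is fitted by a member of $\mathcal M$. Then $\Psi$ is inner.

*Proof:* First, a single $m\in\mathcal M$ fits every matching. If not, choose for each $m$ a matching $f_m$ which it does not fit. Build a matching $f$ in $\kappa$ steps, visiting each $m$ at $\kappa$ of them. At such a step add a pair $(x,f_m(x))$ with unused coordinates and with $\rho_{f_m}(x)\ne m(x,f_m(x))$. By Observation 7(a), no member of $\mathcal M$ fits $f$, a contradiction.

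Fix such an $m$. There is $\gamma<\kappa$ such that $m(x,z)=m(y,z)m(x,y)$ for all $x,y,z\ge\gamma$. Otherwise take $\kappa$ counterexamples $(x_i,y_i,z_i)$, each above the earlier ones. The matchings $x_i\mapsto y_i$ and $y_i\mapsto z_i$ then contradict Observation 7(b).

Let $u(x)=m(\gamma,x)$ for $x\geq\gamma$, and $u(x)=1$ otherwise. Then $m(y,z)=u(z)\overline{u(y)}$ for $y,z\geq\gamma$. Hence $\Psi'=\mathrm{Ad}[\mathrm{diag}(u)]^*\circ\Psi$ fixes all $[U_f]$ and all diagonal classes.

It remains to see that $\Psi'$ is the identity. Suppose $\Psi'([T])=[T']\neq[T]$. Choose $x_i,z_i$ $(i<\kappa)$ with $\langle(T'-T)e_{x_i},e_{z_i}\rangle\ne0$, so that any two of these pairs are separated by some $\delta$ for which $P_\delta$ commutes with $T$. Let $X=\{x_i:i<\kappa\}$ and $Z=\{z_i:i<\kappa\}$. Then $P_ZTP_X$ is the product of some $U_f$ and a diagonal operator, so its class is fixed by $\Psi'$. Thus $P_ZT'P_X=^*P_ZTP_X$, contrary to the choice of the pairs. $\square$

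## §4. Forcing

In this section the ground model $V$ satisfies the following.

> $(\dagger)$ $\kappa^{<\kappa}=\kappa>\omega$ and $2^\kappa=\kappa^+$. The cardinal $\lambda\ge\kappa^{++}$ is regular, and $\mu^\kappa<\lambda$ for all $\mu<\lambda$. The set $E\subseteq\lambda$ consists of ordinals of cofinality $\kappa^+$ and omits stationarily many of them. The principle $\diamondsuit(E)$ holds. Every $\alpha<\lambda$ of cofinality greater than $\kappa^+$ has a closed unbounded subset disjoint from $E$.

The plan is to iterate for $\lambda$ steps, adding Cohen subsets of $\kappa$ outside $E$. At a stage in $E$, the diamond sequence proposes an automorphism which is not tame. A tower carried by no parameter is built from earlier Cohen sets and is given a lower bound. Its image receives no lower bound at that stage or later, so the proposed automorphism does not extend to the final model. The hypothesis of Theorem 8 is then obtained from the Cohen stages.

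The order which destroys a tower is that of [14, Definition 10], written for decreasing sequences. Binary sequences are identified with subsets of their lengths.

**Definition 9.** For a sequence $\bar A=\langle A_\eta:\eta<\kappa^+\rangle$ of subsets of $\kappa$, let $\mathbb T_{\bar A}=2^{<\kappa}\times[\kappa^+]^{<\kappa}$. Put $(s',u')\le(s,u)$ iff $s'$ extends $s$, $u\subseteq u'$, and every $x\in\mathrm{dom}(s')\setminus\mathrm{dom}(s)$ with $s'(x)=1$ lies in $A_\eta$ for all $\eta\in u$.

If $\bar A$ is a tower, the generic set has size $\kappa$ and is almost included in each $A_\eta$. The effect on the image of the tower is described next.

**Lemma 10.** Let $\bar A$ be a tower and $\varphi$ a lifting. Suppose some condition of $\mathbb T_{\bar A}$ forces that $\dot Y\subseteq\mathbb S$ is unbounded and that $\dot Y\sqsubseteq F(A_\nu)$ for all $\nu$. Then some parameter carries $\bar A$.

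*Proof:* For each $\nu$ choose $\gamma_\nu$ and an extension $(s_\nu,u_\nu)$ of the given condition which forces all members of $\dot Y$ beyond $\gamma_\nu$ into $F(A_\nu)$. Fix $s$ such that $I=\{\nu:s_\nu=s\}$ is cofinal in $\kappa^+$. Put $t\in D_y$ iff some $(s',u')$, with $s'$ extending $s$, forces $y\in\dot Y$ and
$$t=\{x\in\mathrm{dom}(s')\setminus\mathrm{dom}(s):s'(x)=1\}.$$

For (1), let $\eta,\gamma,\gamma'$ be given and take $\nu\in I$. Pad $s$ with zeros to length at least $\gamma$ and add $\eta$ to $u_\nu$. Extend this condition to force a particular $y$ beyond $\gamma'$ into $\dot Y$. Then $y\in cl_{\bar D}(A_\eta\setminus\gamma)$.

For (2), it suffices by Observation 2(a) to consider $\nu\in I$. Choose $\eta,\gamma$ such that $A_\eta\setminus\gamma\subseteq A_\mu$ for all $\mu\in u_\nu$. If $(s',u')$ witnesses $y\in cl_{\bar D}(A_\eta\setminus\gamma)$, then $(s',u'\cup u_\nu)$ extends both $(s',u')$ and $(s,u_\nu)$. So $y\in F(A_\nu)$ whenever $y$ is beyond $\gamma_\nu$. $\square$

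The iteration $\langle\mathbb P_\alpha:\alpha\le\lambda\rangle$ has supports of size less than $\kappa$. Conditions are partial functions, and stronger conditions have larger domains. The extension by $\mathbb P_\alpha$ is denoted $V_\alpha$.

At $\beta\notin E$ the iterand consists of the pairs $(c,d)$ of binary sequences of a common length less than $\kappa$, ordered by extension. It adds sets $c_\beta,d_\beta\subseteq\kappa$. At $\xi\in E$ the iterand is $\mathbb T_{\bar A}$, where $\bar A$ is forced to be a Cohen tower in the sense of the next definition. Names for its witnessing sequences are fixed as well.

For $0<\eta<\kappa^+$ fix in $V$ a function $h_\eta:\kappa\to\eta$ which takes each value $\kappa$ times.

**Definition 11.** Let $\xi\in E$. In $V_\xi$, a sequence $\bar A$ is a *Cohen tower* if $A_0=\kappa$ and there are $\beta_\eta,Z_\eta$ $(0<\eta<\kappa^+)$ such that

(a) the $\beta_\eta$ are successor ordinals, strictly increasing and cofinal in $\xi$,

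(b) $Z_\eta\subseteq\kappa$ and $Z_\eta\in V_{\beta_\eta}$,

(c) $A_\eta=\{x\in c_{\beta_\eta}\triangle Z_\eta:\ x\in A_{h_\eta(i)}\text{ for all }i\in d_{\beta_\eta}\cap x\}$.

Cohen towers exist, since all $Z_\eta$ may be empty. By genericity $h_\eta[d_{\beta_\eta}]=\eta$, so (c) implies $A_\eta\subseteq^*A_\nu$ for $\nu<\eta$. That the sets have size $\kappa$ is part of Lemma 15.

A condition is *flat* if all its values are check names, which are identified with the objects they name. The sequences $c,d,s$ in a flat condition are its *stems*. In each iterand, a directed family of fewer than $\kappa$ conditions has its coordinatewise union as greatest lower bound. So the iteration is $\kappa$-directed closed and the underlying sets of the iterands lie in $V$. Flat conditions are dense: decide all values of a condition, repeat this $\omega$ times, and take unions.

**Definition 12.** A flat condition $p$ is *determined of height* $\gamma$ if all its stems have length $\gamma$ and the following holds. Whenever $\xi\in E\cap\mathrm{dom}(p)$, $p(\xi)=(s,u)$ and $0<\eta\in u$, there are $\beta\in\mathrm{dom}(p)$ and a $\mathbb P_\beta$-name $\dot Z$ for a subset of $\kappa$ such that

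(a) $p{\restriction}\xi$ forces $\beta_\eta=\beta$ and $Z_\eta=\dot Z$ for the tower at $\xi$,

(b) $h_\eta[d]=u\cap\eta$, where $p(\beta)=(c,d)$.

**Lemma 13.** In each $\mathbb P_\alpha$ the determined conditions are dense, with arbitrarily large heights, and the $\kappa^+$-cc holds.

*Proof:* Given a flat $p_n$, find a flat extension which makes the decisions in (a) for all pairs $(\xi,\eta)$ occurring in $p_n$ and has the resulting $\beta$ in its domain. For these pairs, lengthen the stems at $\beta$ so that $h_\eta[d]\supseteq u\cap\eta$. Pad all stems with zeros to a common length, as large as desired. Then add $h_\eta[d]$ to $u$. Call the result $p_{n+1}$. The union of the $p_n$ is determined.

Among $\kappa^+$ flat conditions, the $\Delta$-system lemma gives two whose stems agree on their common domain. Taking unions of the sets $u$ there gives a common extension. $\square$

The form of Definition 11 allows an interval to be passed from the early members of a tower to the later ones. Let $p$ be determined of height $\gamma$, let $\xi\in E$ and $p(\xi)=(s,u)$, and let $0<\delta<\kappa^+$ and $\gamma\le\gamma'<\kappa$. For each $\eta\in u\setminus\delta$ take $\beta,\dot Z$ as in Definition 12. Replace $p(\beta)=(c,d)$ by a $\mathbb P_\beta$-name for its extension of length $\gamma'$ in which, on $[\gamma,\gamma')$, the first sequence agrees with $\kappa\setminus\dot Z$ and the second is zero. Call this *filling $p$ at $(\xi,\delta)$ up to $\gamma'$*.

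**Observation 14.** In this situation:

(a) $p{\restriction}\xi$ forces $A_\eta\setminus\gamma\subseteq A_\nu$ for all $\nu<\eta$ in $u$.

(b) Suppose $w\le p{\restriction}\xi$ has the new values at the filled coordinates. Then $w$ forces that each $x\in[\gamma,\gamma')$ which lies in $A_\nu$ for all $\nu\in u\cap\delta$ lies in $A_\eta$ for all $\eta\in u$.

*Proof:* Part (a) follows from Definition 12(b). Part (b) is proved by induction on $\eta\in u\setminus\delta$, since $w$ forces $x\in c_{\beta_\eta}\triangle Z_\eta$ and $h_\eta[d_{\beta_\eta}\cap x]=u\cap\eta$. $\square$

The next lemma takes a block sequence through all later levels of a tower, including the limit levels.

**Lemma 15.** In $V_\xi$, let $\bar A$ be a Cohen tower and let $\langle s_i:i<\kappa\rangle\in V_{\beta_{\nu+1}}$ be a block sequence of subsets of $A_\nu$. Then every $A_\eta$ includes $s_i$ for $\kappa$ many $i$. In particular, $\bar A$ is a tower.

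*Proof:* The statement concerns only $\mathbb P_\xi$, so it may be assumed that $\bar A$ is the tower named at stage $\xi$. Start with a condition which decides $\beta_{\nu+1}=\beta$ and forces the hypothesis for a $\mathbb P_\beta$-name $\langle\dot s_i:i<\kappa\rangle$. Extend it to a determined $p\in\mathbb P_{\xi+1}$ of arbitrarily large height $\gamma$, with $p(\xi)=(s,u)$ and $\nu,\eta\in u$.

Take $r\le p{\restriction}\beta$ in $\mathbb P_\beta$ deciding $\dot s_\gamma=t$, say $t\subseteq[\gamma,\gamma')$. Fill $p$ at $(\xi,\nu+1)$ up to $\gamma'$. This changes no coordinate below $\beta$, so the part below $\beta$ may be replaced by $r$. The resulting condition forces $t\subseteq A_\nu$, and hence $t\subseteq A_\eta$ by the two parts of Observation 14.

For the last assertion take $\nu=0$ and $s_i=\{i\}$. $\square$

The preservation property of the iteration is stated in terms of names. For $K\subseteq\lambda$, let $\mathbb P[K]$ be the set of flat conditions with domain included in $K$. Given $\Omega\in V$ of size $\kappa$, a *$K$-name* is a set $\sigma\subseteq\Omega\times\mathbb P[K]$ in $V$ of size at most $\kappa$. Its value is $\sigma_G=\{y:\exists p\in G\ (y,p)\in\sigma\}$.

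By Lemma 13, the subsets of $\Omega$ in $V_\theta$ are exactly the values of $\theta$-names. If $\mathrm{cf}(\theta)>\kappa$, each of them lies in $V_\alpha$ for some $\alpha<\theta$.

**Lemma 16.** Let $K\subseteq\theta\le\lambda$ be in $V$, and suppose $K\cap\xi$ is bounded in $\xi$ for every $\xi\in(E\cap\theta)\setminus K$. Let $G$ be $\mathbb P_\theta$-generic, and suppose $G\cap\mathbb P[K]$ is directed. Then for each $Y\subseteq\Omega$ in $V[G]$ there is a set $\Sigma\in V$ of at most $\kappa$ many $K$-names with the following property. If $Y\subseteq B\subseteq\Omega$ and $\Omega\setminus B$ is the value of a $K$-name, then $Y\subseteq\sigma_G\subseteq B$ for some $\sigma\in\Sigma$.

*Proof:* In $V$, for $\chi$ large, take $N\prec H(\chi)$ of size $\kappa$ with $\kappa\subseteq N$ and $N^{<\kappa}\subseteq N$. Let it contain $\Omega,K,E$, a name $\dot Y$, and the iteration up to $\theta$ with its names. Put $\delta=N\cap\kappa^+$. For flat $a\in N\cap\mathbb P_\theta$ let
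$$\sigma_a=\{(y,q{\restriction}K):q\in N\text{ is determined},\ q\le a,\ q\Vdash y\in\dot Y\},$$
and let $\Sigma$ be the set of these names.

Suppose $\Omega\setminus B=\tau_G$. Take a determined $p\in G$, of height $\gamma$, which forces that $\dot Y$ is disjoint from the value of $\tau$. Obtain $a$ from $p$ by restricting the domain to $N$ and replacing each set $u$ by $u\cap\delta$. Then $a\in N$ and $p\le a$.

For each $y\in\Omega$, the model $N$ contains a maximal antichain below $a$ of determined conditions deciding "$y\in\dot Y$". By the chain condition this antichain is a subset of $N$. Hence $Y\subseteq(\sigma_a)_G$.

Suppose $y\in(\sigma_a)_G\cap\tau_G$. Let $q$ witness the first membership and $(y,r_0)\in\tau$ the second. Choose $r\in G\cap\mathbb P[K]$ below $p{\restriction}K$, $q{\restriction}K$ and $r_0$. A common extension of $p,q,r$ would force $y$ into both $\dot Y$ and the value of $\tau$, which is impossible. So it suffices to construct one.

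Call $\xi$ *active* if $\xi\in(E\cap\mathrm{dom}(p)\cap N)\setminus K$. Let $\xi$ be active, $p(\xi)=(s,u)$ and $\eta\in u\setminus\delta$. By the chain condition and elementarity, for each $\alpha\in N\cap\xi$ there is $\nu<\delta$ such that $\beta_\nu>\alpha$ is forced. So the value $\beta<\xi$ which $p$ gives to $\beta_\eta$ lies above all of $N\cap\xi$. Since $\sup(K\cap\xi)\in N\cap\xi$, it follows that $\beta\notin N\cup K$. It also follows that distinct pairs $(\xi,\eta)$ give distinct $\beta$.

Let $\gamma'$ be the larger of the heights of $p$ and $q$. By the last paragraph, $p$ can be filled at $(\xi,\delta)$ up to $\gamma'$ for all active $\xi$ at once, with changes only outside $N\cup K$. Define $w$ on the union of the domains of $p,q,r$ as follows.

* On $K$, it agrees with $r$.
* On $N\setminus K$, it agrees with $q$, except that at an active coordinate the set $u$ of $p$ is added to that of $q$.
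* Outside $N\cup K$, it agrees with the filled $p$.

Clearly $w\le r$. Also $w\le q$, because $r\le q{\restriction}K$ takes care of the coordinates in $K$.

Finally, $w{\restriction}\alpha\le p{\restriction}\alpha$ by induction on $\alpha$. At a coordinate in $K$ use $r\leq p{\restriction}K$. At a Cohen coordinate in $N\setminus K$ use $q\le a$. Outside $N\cup K$ the step is immediate. At an active $\xi$, with $p(\xi)=(s,u)$, the relation $q\le a$ shows that the stem of $q(\xi)$ extends $s$, and that $w{\restriction}\xi$ forces its new elements into $A_\nu$ for all $\nu\in u\cap\delta$. These elements lie in $[\gamma,\gamma')$. By the induction hypothesis and Observation 14(b), they are forced into $A_\eta$ for all $\eta\in u$. So $w{\restriction}\xi$ forces $w(\xi)\le p(\xi)$. $\square$

The hypotheses of Lemma 16 hold whenever $K$ is an ordinal outside $E$. A second kind of $K$ appears in the next lemma, which produces the towers used in the iteration.

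**Lemma 17.** Let $\xi\in E$. In $V_\xi$, if $\varphi$ lifts an automorphism which is not tame, then there is a Cohen tower carried by no parameter.

*Proof:* Write $V_\xi=V[G]$. In $V$ take $M\prec H(\chi)$ of size $\kappa^+$ with $\kappa^+\subseteq M$ and $M^\kappa\subseteq M$. Let it contain $E,\xi$, the functions $h_\eta$ as a sequence, the iteration up to $\xi$, and a name for $\varphi$. Put $K=M\cap\xi$.

This $K$ satisfies the hypotheses of Lemma 16 with $\theta=\xi$. Indeed, suppose $\alpha\in(E\cap\xi)\setminus M$ and $M\cap\alpha$ is unbounded in $\alpha$. Let $\alpha'\le\xi$ be the least ordinal of $M$ above $\alpha$. Since $M\cap\alpha'$ is bounded in $\alpha'$, the cofinality of $\alpha'$ exceeds $\kappa^+$. So $M$ contains a closed unbounded subset of $\alpha'$ disjoint from $E$. By elementarity this set is unbounded in $\alpha$, so it contains $\alpha$, a contradiction.

For directedness, note that $\mathbb P[K]\subseteq M$. Given two members of $G\cap\mathbb P[K]$, there is in $M$ a maximal antichain of flat conditions, each extending both or incompatible with one of them. It is a subset of $M$, so its member in $G$ is a common extension in $\mathbb P[K]$. In the same way, for $\Omega\in M$ of size $\kappa$, every subset of $\Omega$ in $M[G]$ is the value of a $K$-name. Conversely, every $K$-name belongs to $M$.

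Using an enumeration in $V$ of the names in $M$, list the parameters in $M[G]$ as $\langle\bar D^\nu:\nu<\kappa^+\rangle$. Every proper initial segment of this list lies in $M[G]$. Fix in $M$ a sequence $\langle\xi_\eta:\eta<\kappa^+\rangle$ cofinal in $\xi$. The tower is built by recursion from $A_0=\kappa$.

Call step $\eta$ *relevant* if $\eta=\nu+1$ and $cl_{\bar D^\nu}(A_\nu\setminus\gamma)$ is unbounded for every $\gamma$. At a relevant step, first apply Lemma 5 to $A_\nu$ and $\bar D^\nu$, obtaining $R$, $s_i$ and $y_i$.

At every step choose a successor ordinal $\beta_\eta<\xi$ above $\xi_\eta$ and the earlier $\beta_\mu$. Take it so large that $V_{\beta_\eta}$ contains $\langle A_\mu:\mu<\eta\rangle$, all block sequences recorded earlier, and, at a relevant step, $R$ and $\langle s_i:i<\kappa\rangle$. If the step is not relevant, put $Z_\eta=\emptyset$.

If it is relevant, let $A^0$ and $A^1$ be given by Definition 11(c) with $Z_\eta=\emptyset$ and $Z_\eta=\kappa\setminus R$ respectively. Then $A^0\cap A^1\subseteq R$. Moreover, $A^0\cap A^1$ includes $s_i$ for $\kappa$ many $i$, by genericity over $V_{\beta_\eta}$. To see this, let $(c,d)$ be a Cohen condition. Every sufficiently late $s_i$ lies above its length and is included in $A_{h_\eta(j)}$ for all $j\in d$. Extending $c$ by ones and $d$ by zeros past $s_i$ forces $s_i\subseteq A^0\cap A^1$.

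By Lemma 5, $Z_\eta$ can therefore be chosen so that
$$W_\nu=\{i:s_i\subseteq A_\eta\text{ and }y_i\notin F(A_\eta)\}$$
has size $\kappa$. Record the block sequence obtained by renumbering $\langle s_i:i\in W_\nu\rangle$.

Make every choice least with respect to a well ordering in $M[G]$. Each proper initial segment of the recursion is then definable from members of $M[G]$. Since $M[G]\prec H(\chi)^{V[G]}$, every $A_\eta$ and $F(A_\eta)$ lies in $M[G]$.

Suppose a parameter $\bar D\in V_\xi$ carries $\bar A$. By (2), for each $\nu$ there are $\eta,\gamma$ such that $\bar D$ is included in
$$B_\nu=\{(y,t):\text{if }t\subseteq A_\eta\setminus\gamma\text{ and }y\text{ is beyond }\gamma,\text{ then }y\in F(A_\nu)\}.$$
Each $B_\nu$ lies in $M[G]$. Lemma 16 gives a single $\bar D'\in M[G]$ with $\bar D\subseteq\bar D'\subseteq B_\nu$ for $\kappa^+$ many $\nu$. This parameter inherits (1) from $\bar D$. It satisfies (2) for cofinally many $\nu$, hence for all. So some $\bar D^\nu$ on the list carries $\bar A$.

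By (1), step $\nu+1$ was relevant. The sequence recorded there lies in $V_{\beta_{\nu+2}}$ and consists of subsets of $A_{\nu+1}$. By Lemma 15, for all $\eta$ and $\gamma$ there are $\kappa$ many $i\in W_\nu$ with $s_i\subseteq A_\eta\setminus\gamma$. For these $i$,
$$y_i\in cl_{\bar D^\nu}(A_\eta\setminus\gamma)\setminus F(A_{\nu+1}).$$
The $y_i$ are disjointly supported, so (2) fails at $\nu+1$, a contradiction. $\square$

The pieces are now assembled.

**Theorem 18.** Assume $(\dagger)$. There is a $\kappa$-directed closed, $\kappa^+$-cc partial order which forces that $2^\kappa=\lambda$ and that every automorphism of $\mathcal C_\kappa$ is inner.

*Proof:* Matrices are subsets of $\kappa\times\kappa\times\mathbb C$, a set of size $\kappa$. Let $\mathcal N_\alpha$ be the set of $\alpha$-names for its subsets. This set does not depend on the choice of towers. It has size less than $\lambda$ for $\alpha<\lambda$, and $\mathcal N_\alpha=\bigcup_{\beta<\alpha}\mathcal N_\beta$ if $\mathrm{cf}(\alpha)>\kappa$. So $\diamondsuit(E)$ gives sets $\Gamma_\xi\subseteq\mathcal N_\xi\times\mathcal N_\xi$ such that every $\Gamma\subseteq\mathcal N_\lambda\times\mathcal N_\lambda$ satisfies $\Gamma\cap(\mathcal N_\xi\times\mathcal N_\xi)=\Gamma_\xi$ for stationarily many $\xi\in E$.

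At stage $\xi\in E$ define, in $V_\xi$,
$$\varphi_\xi=\{(\sigma_G,\tau_G):(\sigma,\tau)\in\Gamma_\xi\text{ and }\sigma_G\text{ is an operator}\}.$$
If $\varphi_\xi$ lifts an automorphism which is not tame, use a Cohen tower given by Lemma 17. Otherwise use any Cohen tower. This specifies the iteration.

Let $G$ be $\mathbb P_\lambda$-generic. Counting Cohen sets and names gives $2^\kappa=\lambda$. The sets $H_\alpha=H(\kappa^+)^{V_\alpha}$ have size less than $\lambda$ for $\alpha<\lambda$, and they form a chain which is continuous at cofinalities greater than $\kappa$. So for any lifting $\varphi\in V[G]$,
$$(H_\xi,\in,\varphi\cap H_\xi)\prec(H_\lambda,\in,\varphi)\tag{$**$}$$
for all $\xi$ of cofinality $\kappa^+$ in some closed unbounded set. By the chain condition this set may be taken in $V$.

*Every automorphism in $V[G]$ is tame.* Suppose $\varphi$ lifts one which is not. From a name for $\varphi$ obtain a function $\Gamma:\mathcal N_\lambda\to\mathcal N_\lambda$ in $V$ such that $\Gamma(\sigma)_G=\varphi(\sigma_G)$ whenever $\sigma_G$ is an operator. Choose $\xi\in E$ such that $(**)$ holds, $\mathcal N_\xi$ is closed under $\Gamma$, and $\Gamma$ is guessed at $\xi$. Then $\varphi_\xi$ is the restriction of $\varphi$ to $V_\xi$. By $(**)$ it lifts there an automorphism which is not tame. So no parameter in $V_\xi$ carries the tower $\bar A$ used at $\xi$.

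Let $b$ be the set added by $\mathbb T_{\bar A}$. By Observation 2, $F(b)$ is unbounded and $F(b)\sqsubseteq F(A_\nu)$ for all $\nu$. Hence, for some $\gamma$, the set $Y$ of members of $F(b)$ beyond $\gamma$ is included in $F(A_\nu)$ for $\kappa^+$ many $\nu$. Each $F(A_\nu)$ lies in $V_\xi$. Lemma 16, with $K=\xi+1$ and $\theta=\lambda$, gives $Y'\in V_{\xi+1}$ such that $Y\subseteq Y'\subseteq F(A_\nu)$ for $\kappa^+$ many $\nu$. Thus $Y'$ is unbounded and $Y'\sqsubseteq F(A_\nu)$ for every $\nu$. By Lemma 10, applied in $V_\xi$, some parameter carries $\bar A$, a contradiction.

*Every automorphism in $V[G]$ is inner.* By Lemma 6 it is enough to consider an automorphism $\Psi$ which fixes the diagonal classes. Choose $\zeta\notin E$ of cofinality $\kappa^+$ at which $(**)$ holds for a lifting of $\Psi$. Then $\rho_f\in V_\zeta$ for every matching $f\in V_\zeta$.

Stage $\zeta$ adds a function $k:\kappa\to\kappa\times\kappa$ which is Cohen generic over $V_\zeta$. Let $g$ be the matching consisting of those pairs $k(i)$ which share no ordinal with an earlier $k(j)$. By genericity, $g$ meets every $X\subseteq\kappa\times\kappa$ in $V_\zeta$ which contains pairs with both coordinates arbitrarily large.

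Apply Lemma 16, with $K=\zeta$, $\theta=\lambda$ and $\Omega=\kappa\times\kappa\times S^1$, to
$$Y=\{(x,g(x),\rho_g(x)):x\in\mathrm{dom}(g)\}.$$
In $V_\zeta$ choose for each $\sigma\in\Sigma$ a function $m_\sigma:\kappa\times\kappa\to S^1$ such that $(x,z,m_\sigma(x,z))\in\sigma_G$ whenever some triple in $\sigma_G$ begins with $(x,z)$. The family $\mathcal M$ of these functions belongs to $H_\zeta$.

Let $f\in V_\zeta$ be a matching. By Observation 7(a), for some $\gamma$ the set $Y$ is included in
$$B=\{(x,z,a)\in\Omega:\text{if }x\ge\gamma\text{ and }z=f(x),\text{ then }a=\rho_f(x)\}.$$
Since $B\in V_\zeta$, there is $\sigma\in\Sigma$ with $Y\subseteq\sigma_G\subseteq B$. The set of pairs which begin no triple of $\sigma_G$ lies in $V_\zeta$ and misses $g$. So every pair with both coordinates sufficiently large begins such a triple. It follows that $m_\sigma$ fits $f$.

Thus every matching in $H_\zeta$ is fitted by a member of $\mathcal M$. By $(**)$ the same is true of every matching in $V[G]$, and Theorem 8 shows that $\Psi$ is inner. $\square$

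It remains to arrange $(\dagger)$.

**Corollary 19.**

(a) Assume GCH. Let $\kappa>\omega$ and $\lambda\ge\kappa^{++}$ be regular, where $\lambda$ is not the successor of a cardinal of cofinality at most $\kappa$. There is a cofinality preserving extension, with no new sequences of length less than $\kappa$, in which $2^\kappa=\lambda$ and all automorphisms of $\mathcal C_\kappa$ are inner.

(b) If $\kappa$ is supercompact, there is an extension in which it is supercompact and all automorphisms of $\mathcal C_\kappa$ are inner.

*Proof:* For (a), add by initial segments a nonreflecting stationary set $E'\subseteq\lambda$ of ordinals of cofinality $\kappa^+$ (see [1]). Then add a Cohen subset of $\lambda$, which forces $\diamondsuit(E')$. Both orders have size $\lambda$ and add no sequences of length less than $\lambda$. Let $\langle X_\xi:\xi\in E'\rangle$ be a diamond sequence and put $E=\{\xi\in E':0\in X_\xi\}$. Then $\diamondsuit(E)$ holds and $E'\setminus E$ is stationary. So $(\dagger)$ holds and Theorem 18 applies.

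For (b), make the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing [11]. Add a Cohen subset of $\kappa^+$ and then one of $\lambda=\kappa^{++}$. This gives $2^\kappa=\kappa^+$ and $\diamondsuit(E')$, where $E'$ is the set of all ordinals below $\lambda$ of cofinality $\kappa^+$. The last clause of $(\dagger)$ is now vacuous. Obtain $E$ as before and apply Theorem 18. All three orders are $\kappa$-directed closed, so $\kappa$ remains supercompact. $\square$
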